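\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Computing Minimum-Area Triangles and Deepest Points\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which three of $n$ given points span the smallest triangle? Which point of the plane lies in the largest number of $n$ given halfplanes, triangles or disks? Since the 1980s such questions have been answered by visiting every vertex of an arrangement, in at least quadratic time. The problems are 3SUM-hard, and the faster algorithms now known for 3SUM have not carried over to them.

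We give the first $o(n^2)$-time algorithms for these problems on the word RAM. For polynomially bounded integer coordinates and any fixed $\eps>0$, our randomized algorithms find an exact optimum, with bounded error probability, in $O(n^2/\log^{1-\eps}n)$ time. The same bound follows for deciding whether triangles cover a triangle or strips cover a box, for placing a disk so that it covers the most points, and for finding a line with the fewest misclassified points. The main tool is a procedure that evaluates large batches of exact geometric comparisons in $o(1)$ amortized time each, even when the input is degenerate or nearly so.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
In the \emph{minimum-area triangle problem} we are given $n$ points in the plane with integer coordinates. We seek three of them that span a triangle of smallest area, possibly zero.

In the \emph{depth problem} we are given $n$ weighted regions in the plane. Each region is a Boolean combination of at most $c_0$ \emph{atoms}, where $c_0$ is a constant. An atom is an open or closed halfplane with rational coefficients, or an open or closed disk with rational center and positive rational radius. The \emph{depth} of a point is the total weight of the regions containing it, and we seek a point of maximum depth. Weights may be negative, and no general position is assumed.

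\paragraph{The model.}
We work on the word RAM with $w$-bit words, $w\ge\log_2 n$, and with random bits. Call a rational number \emph{short} if its numerator and denominator have $w^{O(1)}$ bits. All input coordinates are short, and weights are integers of absolute value $w^{O(1)}$. The main case is $w=\Theta(\log n)$, with polynomially bounded coordinates and weights $\pm1$.

\paragraph{Background.}
Chazelle, Guibas and Lee~\cite{CGL85} and Edelsbrunner, O'Rourke and Seidel~\cite{EOS86} found a minimum-area triangle in $O(n^2)$ time, by constructing the arrangement of the dual lines. The same construction solves the depth problem for halfplanes and triangles. Chazelle and Lee~\cite{CL86} obtained $O(n^2)$ time for congruent disks; see~\cite{Pet26} for recent work on that case.

Gajentaan and Overmars~\cite{GO95} reduced 3SUM to collinearity testing, to covering by strips or triangles, and to the depth of halfplanes. Aronov and Har-Peled~\cite{AH08} did the same for the depth of disks. Whether the 3SUM-hard problems have subquadratic algorithms is Problem~11 of The Open Problems Project~\cite{TOPP}.

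For 3SUM itself, logarithmic factors were saved by Baran, Demaine and P\u{a}tra\c{s}cu~\cite{BDP08} for integers, and by Gr{\o}nlund and Pettie~\cite{GP18} and Chan~\cite{Cha20} for reals. Recently Alman and Vassilevska Williams~\cite{AV26} saved a polynomial factor. The reductions, however, point from 3SUM to geometry, and the geometric problems have to be attacked one by one (see~\cite{Fis26}).

The progress that we know of concerns restricted inputs. Barba et al.~\cite{BCILOS19} test collinearity when almost all the points lie on few algebraic curves. Chan~\cite{Cha20} treats, among other things, the intersection of a constant number of simple polygons, and Aronov et al.~\cite{ABCEIS23} give decision trees for related problems on families of disjoint segments. Dutta, Polak and Schmidt~\cite{DPS26} test collinearity in truly subquadratic time when the coordinates are integers bounded by $n^c$ with $c<3/2$. Word-level algorithms are known for problems such as point location and Voronoi diagrams~\cite{CP09}. To our knowledge, no $o(n^2)$ bound was known for either of our two problems, even with polynomially bounded integer coordinates.

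\paragraph{Our results.}
For every fixed $\eps>0$, we solve both problems in time
\[
 O\!\left(n^2/w^{1-\eps}\right)+w^{O(1)} ,
\]
which is $O(n^2/\log^{1-\eps}n)$ when $w=\Theta(\log n)$. See Theorems~\ref{th:depth} and~\ref{th:area}, and Corollary~\ref{cor:apps} for the applications.

The algorithms are Monte Carlo. They always return a point together with its true depth, or a triple together with its true area, and the answer is optimal with probability at least $2/3$. Keeping the best of $k$ runs lowers the failure probability to $3^{-k}$. We use the bits of the input in an essential way, so our results do not cover arbitrary real coordinates.

\paragraph{A brief sketch of the algorithm.}
Random sampling cuts the problem into $O(n^2/b^2)$ subproblems, called \emph{tiles}, with $b=w^{O(1)}$ objects each. Suppose that one Boolean circuit of size $O(b^2w^\eps)$ solves any tile. We can then evaluate it on $w$ tiles at once, one in each bit position, and the bound follows.

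The combinatorial part of a tile is handled by sorting networks, which make about $b^2$ geometric comparisons. The difficulty is that each comparison involves products of long numbers, while we can spend only $w^\eps$ gates on it. Hashing modulo a small prime would do for a zero test, but it loses the sign. Rounding fails on nearly degenerate input. Indeed, comparing one point with one line already has linear randomized communication complexity~\cite{ACHS24}.

We therefore share work among the comparisons. The sign of a long number can be found by a binary search that reads a few small windows of digits, as in Nisan's protocol for comparing integers~\cite{Nis93}. We show that each window needed here is a signed sum of a few entries of one thin matrix product. Its rows are objects, and its columns are objects paired with a choice of window. The whole product is too large to compute, but the search asks for only a small fraction of it. Computing selected entries of a thin product is exactly what the technique of Alman and Vassilevska Williams~\cite{AV26} achieves. We use the version of Karingula and Lovett~\cite{KL26}, on matrices of size only $w^{O(1)}$, and lay it out as a circuit.

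\paragraph{Organization.}
Section~\ref{sec:compare} develops the comparison procedure. Section~\ref{sec:depth} applies it to the depth problem, and Section~\ref{sec:area} to the minimum-area triangle. Section~\ref{sec:discussion} lists what remains open.

\section{The comparison procedure}
\label{sec:compare}

Fix $0<\eps<1$ and put $b=w^a$, where $a$ is a large integer constant that is chosen last. We write $\poly(w)$ for a bound $w^{O(1)}$ whose exponent depends on the constants in the problem statement, but \emph{not} on $a$ or $\eps$. The notation $O^*(\cdot)$ hides factors polynomial in $\log w$; note that $\log b=O^*(1)$. We may assume that $w$ exceeds any given constant, since otherwise the input has constant size.

A \emph{tile} consists of vectors $u_1,\dots,u_b$ and $v_1,\dots,v_b$, each with $O(1)$ integer coordinates of $\poly(w)$ bits, and of $O^*(b)$ auxiliary bits. Fix a family $\F$ of $\poly(w)$ integer polynomials in $(u,v)$, of constant degree and with coefficients of $\poly(w)$ bits, such that $1\in\F$. A \emph{term} is a number of the form
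\[
 \pm\frac{p(u_i,v_j)}{\sqrt{z(u_i,v_j)}},\qquad p,z\in\F,\quad z(u_i,v_j)>0 .
\]
A \emph{comparison} asks for the sign ($-$, $0$ or $+$) of a sum of at most six terms. Different terms may use different pairs $(i,j)$. A comparison can be named with $O(\log w)$ bits.

A \emph{tile program} works in $O^*(1)$ rounds. In each round, a Boolean circuit of size $O^*(b^2)$ reads the auxiliary bits and the earlier answers, and names a list of comparisons. A last such circuit produces an output of $O(\log b)$ bits. We require that these circuits be constructible in $b^{O(1)}$ time. Our goal is to run one tile program on many tiles in $o(b^2)$ time per tile.

We use two standard building blocks. Batcher's network~\cite{Bat68} sorts $N$ records in $O(\log^2N)$ rounds of $O(N)$ comparators. Sorting also yields \emph{table lookup}: to attach values to a list of keys, sort the keys together with the table, copy each value along its run of equal keys by a prefix computation, and sort back. For keys that are given explicitly, both circuits have size $N$ times a polynomial in $\log N$ and the record length.

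\subsection{Handling selected entries of a product}

This subsection follows Karingula and Lovett~\cite[Section~2]{KL26}. The multiplication rule and the counting argument are theirs, and we only verify that the algorithm can be made into a circuit. Their rule, which derives from an identity of Sch\"onhage~\cite{Sch81}, is the following.

\begin{quote}
Let $k\ge2$, $R=k2^{k-1}$ and $S=3^{k-1}$. For an $R\times2$ matrix $U$ and a $2\times S$ matrix $V$ there are $6^k$ \emph{shared} products, and one \emph{private} product for each of the $RS$ entries of $UV$, such that every entry of $UV$ is a sum of six shared products minus its private product. Each product multiplies a signed sum of at most $6k$ entries of $U$ by a signed sum of at most $6k$ entries of $V$. The rule remains valid when the entries are matrix blocks.
\end{quote}

Let $D=2^t$. Let $X$ be a $b\times D$ matrix and $Y$ a $D\times bD$ matrix, both over the integers modulo $2^h$, and suppose that $b^2$ entries of $XY$ are requested. Given $0<\delta<1$, put $\theta=\delta/2$, choose $k$ with $1+6k^{-\theta}\le2^\theta$, and put $\kappa=1+\log_2\bigl(6k(RS+6^k)\bigr)$. Assume that $b\ge D^\kappa$. Pad the outer dimensions to multiples $N_1\le2b$ of $R^t$ and $N_2\le2bD$ of $S^t$.

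Apply the rule recursively $t$ times. The recursion tree has $(RS+6^k)^t$ leaves, and each leaf multiplies a column vector by a row vector. Every coordinate of these vectors is a fixed signed sum of at most $(6k)^t$ input entries. We compute all of them, using at most
\[
 (N_1+N_2)\bigl(6k(RS+6^k)\bigr)^t\le4bD^\kappa\le4b^2
\]
additions.

A request for an entry at some node creates six requests at shared children and one at a private child. To count the distinct requests at depth $j$, fix which $s$ of the $j$ steps are shared. The nodes of this kind receive at most $6^sb^2$ requests. Since $6^k/(RS)=6/k$, they also have only $(6/k)^sN_1N_2\le4b^2D(6/k)^s$ entries in total. Using $\min(x,y)\le x^{1-\theta}y^\theta$, the number of distinct requests at depth $j$ is at most
\[
 b^2\sum_{s}\binom js6^s\min\{1,\,4Dk^{-s}\}
 \le b^2(4D)^\theta(1+6k^{-\theta})^t\le4b^2D^\delta .
\]

This bound does not depend on which entries were requested, so the circuit can keep a list of this fixed length for each depth. Going down, every slot emits its seven requests, and sorting removes the duplicates and compacts the list. At the leaves, two lookups and one multiplication answer each request. Going up, each request looks up its seven answers and combines them. There are $t=O(\log b)$ levels, and the records have $O(h+\log b)$ bits. This proves the following.

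\begin{lemma}\label{lem:thin}
For every $0<\delta<1$ there is a $\kappa$ with the following property. If $D$ is a power of two and $b\ge D^\kappa$, then a Boolean circuit of size $O\bigl(b^2D^\delta(h\log b)^{O(1)}\bigr)$ takes matrices $X$ and $Y$ as above and $b^2$ positions, and returns the entries of $XY$ modulo $2^h$ at these positions. The circuit can be constructed in time polynomial in its size.
\end{lemma}

\subsection{Handling long integers}
\label{sec:integers}

Let $\G$ be a family of $\poly(w)$ integer polynomials in $(u,v)$, now of degree $\poly(w)$, with coefficients of $\poly(w)$ bits. An \emph{integer query} is a signed sum $Z$ of at most seven values $\Pi(u_i,v_j)$ with $\Pi\in\G$. There is a $\Lambda=\poly(w)$ such that $|Z|\le2^\Lambda$ for all queries. Let $\|x\|$ denote the distance from $x$ to the nearest integer.

\paragraph{The multipliers.}
Put $\rho=\lceil\log_2^2w\rceil$. For every \emph{scale} $s\in\{0,\dots,\Lambda+4\}$ and every $l\le\rho$, choose independently a uniform $(\Lambda+10)$-bit binary fraction in $[0,1)$, and let $\xi_{s,l}$ be $2^{-s}$ times this fraction. Call the multipliers \emph{good} for a tile if, for every integer query $Z$ and every scale $s$ with $|Z|\ge2^s$, some $l$ satisfies $\|\xi_{s,l}Z\|>0.13$.

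To bound the probability that they are not good, regard the fraction as the truncation of a uniform real $U\in[0,1)$. Then $\xi_{s,l}|Z|$ is within $2^{-10}$ of $U2^{-s}|Z|$, which is uniform on an interval $[0,y)$ with $y\ge1$. The points $x$ of this interval with $\|x\|\le1/7$ have measure at most $\frac27\lceil y\rceil\le\frac47y$. As $0.13+2^{-10}<1/7$, a fixed pair $(Z,s)$ violates the condition with probability at most $(4/7)^\rho$. There are only $w^{O(a)}$ such pairs. Hence the multipliers are good for any fixed tile with probability at least $1-1/w$.

\paragraph{Finding the sign.}
Let $\Xi$ consist of all the $\xi_{s,l}$ and all the numbers $2^{-s-2}$. A \emph{reading} of $Z$ at $\xi\in\Xi$ is an approximation of $\xi Z$ modulo $1$ with error at most $1/200$. Say that scale $s$ \emph{passes} if the readings at $\xi_{s,1},\dots,\xi_{s,\rho}$ are all within $1/8$ of an integer. If $|Z|\le2^s/10$ then $s$ passes; in particular $\Lambda+4$ passes. If the multipliers are good and $|Z|\ge2^s$, then $s$ does not pass.

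Assume that the multipliers are good. If scale $0$ passes, then $Z=0$. Otherwise, binary search finds an $s\ge1$ such that $s$ passes and $s-1$ does not. (This needs no monotonicity.) For this $s$,
\begin{equation}\label{eq:scale}
 2^s/20<|Z|<2^s .
\end{equation}
Thus $1/80<2^{-s-2}|Z|<1/4$, and the reading at $2^{-s-2}$, taken in $[-1/2,1/2)$, has the sign of $Z$. In all, we have used $O(\rho\log\Lambda)=O^*(1)$ readings.

\paragraph{Readings as matrix entries.}
Write $\Pi(u,v)=\sum_\mu u^\mu\,\Pi_\mu(v)$, where $u^\mu$ ranges over the $\poly(w)$ monomials in $u$ up to the maximum degree in $\G$. Expand the value of each monomial in binary:
\[
 u_i^\mu=\sum_e X[i,(\mu,e)]\,2^e,\qquad X[i,(\mu,e)]\in\{0,\pm1\}.
\]
These digits are integers, so, with $\{\cdot\}$ denoting the fractional part,
\begin{equation}\label{eq:window}
 \xi\,\Pi(u_i,v_j)\equiv\sum_{\mu,e}X[i,(\mu,e)]\,\bigl\{\xi\,2^e\,\Pi_\mu(v_j)\bigr\}\pmod 1 .
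\end{equation}
Let $D=\poly(w)$ be a power of two that is at least the number of pairs $(\mu,e)$ and at least $|\G|\,|\Xi|$. Put $h=\lceil\log_2(1400D)\rceil$ and
\[
 Y[(\mu,e),(j,\Pi,\xi)]=\Bigl\lfloor2^h\bigl\{\xi\,2^e\,\Pi_\mu(v_j)\bigr\}\Bigr\rfloor .
\]
After padding with zeros, $X$ is a $b\times D$ matrix and $Y$ is a $D\times bD$ matrix. By~\eqref{eq:window}, the entry of $XY$ in position $(i,(j,\Pi,\xi))$, taken modulo $2^h$ and divided by $2^h$, approximates $\xi\,\Pi(u_i,v_j)$ modulo $1$ with error at most $D2^{-h}\le1/1400$. A reading is therefore a signed sum of at most seven entries. Each row of $X$ depends on one $u_i$ and each column of $Y$ on one $v_j$, so both matrices can be computed in $b\cdot\poly(w)$ time. We have shown:

\begin{lemma}\label{lem:integer}
If the multipliers are good, then $O^*(1)$ adaptively chosen entries of $XY$ modulo $2^h$ determine the sign of an integer query $Z$ and, if $Z\ne0$, a scale $s$ satisfying~\eqref{eq:scale}. The positions and the result are computed by circuits of size $O^*(1)$.
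\end{lemma}

\subsection{Handling quotients and square roots}
\label{sec:roots}

We now reduce comparisons to integer queries. Let $B=\poly(w)$ be an integer such that all the values of the polynomials of $\F$ on a tile are at most $2^B$ in absolute value.

Consider a nonzero sum $\sigma$ of at most six terms. Multiplying it by all its square roots gives a nonzero algebraic integer. This number has at most $64$ conjugates, obtained by changing the signs of the roots, and each has absolute value at most $6\cdot2^{7B/2}\le2^{4B+3}$. Their product is a nonzero integer. Hence
\[
 |\sigma|\ge2^{-63(4B+3)-3B}\ge2^{-E},\qquad\text{where } E=256(B+1).
\]

For a term $p/\sqrt z$, first make the integer query $z$. By~\eqref{eq:scale}, the number $e=\lceil s/2\rceil$ satisfies $4^e/40<z<4^e$ and $1\le e\le B+3$. So $y=1-4^{-e}z$ lies in $(0,39/40)$, and
\[
 \frac p{\sqrt z}=p\,2^{-e}\sum_{k\ge0}\binom{2k}k4^{-k}y^k .
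\]
The coefficients $\binom{2k}k4^{-k}$ are at most $1$. Keeping the first $T$ summands thus causes an error of at most $2^B\cdot40\cdot(39/40)^T$, which is below $2^{-E}/24$ for a suitable $T=O(B)$. All denominators in the truncated series are powers of two. For a suitable $H=O(BT)$ with $H>E$, the expression
\[
 \Pi_{p,z,e}=2^{H-e}\,p\sum_{k<T}\binom{2k}k4^{-k}\bigl(1-4^{-e}z\bigr)^k
\]
is therefore an integer polynomial in $(u,v)$. Its degree and the length of its coefficients are $\poly(w)$.

Let $\G$ consist of $\F$, of all the $\Pi_{p,z,e}$ with $p,z\in\F$ and $1\le e\le B+3$, and of the constant $2^{H-E-1}$. Replacing each term of a sum $\sigma$ by its polynomial gives an integer $Z$ with $|Z-2^H\sigma|\le2^{H-E-2}$. The signs of the two integer queries $Z\pm2^{H-E-1}$ then determine the sign of $\sigma$. Both are positive if $\sigma>0$, both are negative if $\sigma<0$, and they differ if $\sigma=0$. So a comparison costs at most eight integer queries.

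\subsection{The overall procedure}

By Lemma~\ref{lem:integer} and Section~\ref{sec:roots}, a round of a tile program can be answered with $O^*(1)$ successive batches of $b^2$ entries of $XY$. We have $D\le w^{c_1}$ for some $c_1\ge1$ that does not depend on $a$. Apply Lemma~\ref{lem:thin} with $\delta=\eps/(2c_1)$, and take $a\ge c_1\kappa$. The whole tile program then becomes a single Boolean circuit of size $O^*(b^2w^{\eps/2})=O(b^2w^\eps)$. Its inputs are $X$, $Y$ and the auxiliary bits, and its output is correct whenever the multipliers are good. We construct this circuit once, in $w^{O(1)}$ time.

Given $M$ tiles, choose the multipliers and compute the matrices of all the tiles. Then process the tiles in groups of $w$. Each wire of the circuit is represented by one word, whose $i$th bit is the value of the wire for the $i$th tile of the group, so a gate takes $O(1)$ time per group. Preparing the inputs and unpacking the outputs, bit by bit, takes $Mb\cdot\poly(w)$ time. This is at most $Mb^2/w$ once $a$ is large enough. We arrive at the following result.

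\begin{theorem}\label{th:compare}
Fix $\eps>0$ and let $b=w^a$ for a sufficiently large constant $a$. A tile program can be run on $M$ tiles in $O(Mb^2/w^{1-\eps})+w^{O(1)}$ time, so that the output for each individual tile is correct with probability at least $1-1/w$.
\end{theorem}

\paragraph{Remark.}
Some tiles may well receive wrong outputs. In both applications we evaluate every output exactly, so it is enough that one fixed tile, which contains an optimal solution, is processed correctly.

\section{Solving the depth problem}
\label{sec:depth}

Outside the tile programs we use ordinary exact arithmetic. We only meet algebraic numbers that are roots of polynomials of bounded degree with short coefficients. Such numbers can be compared and approximated in $\poly(w)$ time. By the standard root bounds, they are at most $2^{\poly(w)}$ in absolute value, and two distinct ones differ by at least $2^{-\poly(w)}$.

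\subsection{Reducing the search to arcs}

An \emph{arc} is given by four integer polynomials $x,y,z,q$ in a parameter $t\in[0,1]$, of degree at most two, with $q>0$ and $zq=x^2+y^2$. Its points are $(x/q,y/q)$, and their squared norms are $z/q$. A segment with short endpoints is an arc with short coefficients. A circle with short center and radius is the union of two such arcs: use the rational parametrization of a semicircle, and note that the squared norm is an affine function on the circle. A subinterval of $[0,1]$ with short endpoints gives an arc again, after rescaling $t$.

An atom is defined by the sign of a polynomial $f_0(X^2+Y^2)+f_1X+f_2Y+f_3$ with integer coefficients. Along an arc, this is the sign of the quadratic
\begin{equation}\label{eq:quad}
 f_0z(t)+f_1x(t)+f_2y(t)+f_3q(t)=A_2t^2+A_1t+A_0 .
\end{equation}
By sorting the roots of these quadratics, we can \emph{solve an arc exactly} against $k$ regions, that is, find a deepest point on it, in $k\cdot\poly(w)$ time.

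Depth is constant on each face, of any dimension, of the arrangement of the boundary curves of the atoms. To reach the two-dimensional faces, we add two \emph{offsets} of every boundary curve. For a line $f_1X+f_2Y+f_3=0$ we change $f_3$ by $\pm\eta$, and for a circle we change the radius by $\pm\eta$. A suitable short $\eta=2^{-\poly(w)}$ makes every two-dimensional face meet an offset. Indeed, the roots of~\eqref{eq:quad} are well separated, so an edge of the face contains a point with short coordinates. This point is at distance at least $2^{-\poly(w)}$ from every boundary curve that does not contain the edge. If $\eta$ is smaller than this bound and than all the radii, then moving from the point along the normal, into the face, reaches an offset before leaving the face.

Let $\Gamma$ be the list of all boundary curves and offsets, with repetitions, and let $m=\Theta(n)$ be its length. Represent each circle of $\Gamma$ by two arcs. Represent each line by one segment that extends beyond all its intersection points with the other curves. These arcs meet every face. For the analysis, fix a deepest point $p$ that lies on one of them.

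\subsection{Handling a single tile}
\label{sec:tile}

Suppose that we have $b$ arcs, and regions with $b$ atoms in total. We describe a tile program that returns the index of an arc containing a point of largest depth with respect to these regions. The vectors $u_i$ are the coefficients of the arcs, and the vectors $v_j$ are the coefficients of the atoms. The auxiliary bits hold the weights and the truth tables of the regions. Smaller instances are padded with repeated arcs and with regions of weight zero.

For each arc and atom, the coefficients in~\eqref{eq:quad} and the discriminant $\Delta_0=A_1^2-4A_2A_0$ are fixed polynomials in $(u_i,v_j)$. The first round asks for their signs. These tell us the number of real roots and the signs of the quadratic between and beyond them. If $A_2\ne0$ and $\Delta_0>0$, the roots are
\[
 \frac{-A_1A_2}{\sqrt{4A_2^4}}\pm\frac{\Delta_0}{\sqrt{4A_2^2\Delta_0}} .
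\]
If $A_2\neq0$ and $\Delta_0=0$, the only root is the first of these terms. If $A_2=0$ and $A_1\ne0$, it is $-A_0A_1/\sqrt{A_1^4}$. So each root is a sum of at most two terms, and comparing two roots is a comparison in the sense of Section~\ref{sec:compare}.

Each arc now has $2b+2$ keys: the numbers $0$ and $1$, and two roots per atom, with missing roots replaced by $0$. We sort the keys of all the arcs in parallel by Batcher's network, and test neighboring keys for equality. This takes $O(\log^2b)$ rounds of $O(b^2)$ comparisons. Assign position $2r$ to the $r$th smallest distinct key of an arc, and position $2r+1$ to the open gap that follows it.

The rest needs no comparisons. The sign of an atom at every position is determined by the answers of the first round and the positions of its roots. The weighted indicator function of a region is thus a step function with $O(1)$ jumps, which a circuit of size $O^*(1)$ computes. For each arc, sort the jumps by position and take prefix sums. This gives the depth at all positions, and we take the maximum over the positions from key $0$ to key $1$. Finally we select the best arc. All the numbers in this stage have $O(\log w)$ bits, so its size is $O^*(b^2)$.

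\subsection{Cutting the plane}

We use random sampling in the manner of Clarkson and Shor~\cite{CS89}. Let $\Gamma$ be any list of $m$ lines and circles with short data, in which no line is vertical. A \emph{special point} of a set of curves is an intersection point of two distinct curves, or the leftmost or rightmost point of a circle. For a parameter $g\ge60$, draw a list $R$ of $r=\lceil60m/g\rceil$ independent uniform entries of $\Gamma$. From each special point of $R$, extend vertical walls up and down until they reach a curve of $R$. The curves and walls divide the plane into $O(r^2)$ open \emph{trapezoids}, whose top and bottom may be curved or missing. The \emph{conflict list} of a trapezoid consists of the entries of $\Gamma$ that meet it.

By the zone theorem for curves~\cite{EGPPSS92}, a line or circle meets $O(r\log r)$ trapezoids. So we can compute all conflict lists by splitting $\Gamma$ into groups of $r$ curves, and overlaying each group with the decomposition by a plane sweep. This takes $mr\cdot\poly(w)$ time.

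Now fix a point $p$ that is not vertically aligned with any special point of $\Gamma$ other than $p$ itself. Let $\Delta(R)$ be $\{p\}$ if $p$ lies on a curve of $R$, and the trapezoid containing $p$ otherwise. There are at most six entries of $R$ such that deleting any other entry leaves $\Delta(R)$ unchanged. In the first case, one curve through $p$ suffices. In the second, take the top curve, the bottom curve and, for each of the two sides, at most two curves that create a special point on that side. (A curve that meets the interior of a side without entering the trapezoid is tangent to it, so its own walls continue the side.)

We finish with the usual backwards analysis; see~\cite{GW01}. Draw one more entry. By symmetry, deleting the last of the $r+1$ entries changes $\Delta$ with probability at most $6/(r+1)$. If $\Delta(R)$ is a trapezoid and the extra curve meets it, then $\Delta$ does change. So the expected length of the conflict list of $\Delta(R)$, counted as zero when $\Delta(R)=\{p\}$, is at most $6m/(r+1)\le g/10$. Markov's inequality gives the following.

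\begin{lemma}\label{lem:cut}
The $O(r^2)$ trapezoids and their conflict lists can be computed in $mr\cdot\poly(w)$ time. For a fixed point $p$ as above, with probability at least $9/10$, either $p$ lies on a sampled curve, or $p$ lies in a trapezoid whose conflict list has at most $g$ entries.
\end{lemma}

\subsection{The overall procedure}

If $n<b^2$, we solve every arc exactly, in $w^{O(1)}$ time. Assume from now on that $n\ge b^2$.

First choose a random integer $\tau\in[1,m^3]$, and regard the direction $(1,\tau)$ as vertical. Only $O(m^2)$ directions are parallel to a line of $\Gamma$, lead from $p$ to another intersection point, or belong to a tangent from $p$ to a circle. So the hypotheses of Lemma~\ref{lem:cut} hold for our deepest point $p$ with probability $1-O(1/m)$. (If some line is vertical, we give up and return an arbitrary point with its depth.) Apply the lemma with $g=\lfloor b/c_2\rfloor$, for a sufficiently large constant $c_2$. Then $r=O(n/b)$.

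Form one tile for each trapezoid $\Delta$ whose conflict list has between $1$ and $g$ entries. Its regions are those with a boundary curve in the list. Every other region contains $\Delta$ or is disjoint from it. Hence, on $\Delta$, the depth with respect to the tile differs from the true depth by a constant.

To obtain the arcs of the tile, take each arc of each curve in the list. The parameter values at which it lies in $\Delta$ form $O(1)$ intervals. Replace each interval by a closed subinterval with short endpoints, moving every endpoint that does not belong to the interval inwards by a tiny amount. We choose this amount below one third of the separation bound for the endpoints and the roots of~\eqref{eq:quad}. The new arc then lies in $\Delta$ and meets the same faces as the piece that it replaces. By the choice of $c_2$, the tile has at most $b$ arcs and at most $b$ atoms.

Run the program of Section~\ref{sec:tile} on all the tiles, using Theorem~\ref{th:compare}. For each tile, solve the returned arc exactly against the regions of the tile, and keep the resulting point as a \emph{candidate}. Also solve the arcs of the sampled curves exactly against all the regions, and keep these points as candidates too.

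It remains to compute the true depths of the $O(r^2)$ candidates. Split the regions into $\lceil n/r\rceil$ groups of at most $r$. For each group, sweep its arrangement, maintain the depth of its faces, and locate all the candidates in it. This costs $r^2\cdot\poly(w)$ per group. Add up the results and return a deepest candidate.

If $p$ lies on a sampled curve, we find a point that is as deep as $p$. Suppose instead that $p$ lies in a trapezoid $\Delta$ with at most $g$ conflicts. Then $\Delta$ has a tile, and one of its arcs contains a point as deep as $p$. If this one tile is processed correctly, its candidate is optimal. The success probability is therefore at least $9/10-1/w-O(1/m)\ge2/3$.

The tile programs take $O(r^2b^2/w^{1-\eps})+w^{O(1)}=O(n^2/w^{1-\eps})+w^{O(1)}$ time. Everything else takes $(nr+r^2b)\cdot\poly(w)=(n^2/b)\cdot\poly(w)$ time, which is at most $n^2/w$ when $a$ is large enough. This establishes our first main result.

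\begin{theorem}\label{th:depth}
For every fixed $\eps>0$, a randomized algorithm finds a point of maximum depth among $n$ weighted regions, with probability at least $2/3$, in $O(n^2/w^{1-\eps})+w^{O(1)}$ time.
\end{theorem}

\begin{corollary}\label{cor:apps}
The following problems on $n$ objects with short coordinates can be solved within the same time and error bounds:
\begin{enumerate}
\item[(i)] deciding whether given triangles, strips or disks cover a given triangle or rectangle;
\item[(ii)] placing a disk of given radius so that it contains as many of the given points as possible;
\item[(iii)] finding a line that misclassifies the fewest of the given red and blue points, where points on the line count as misclassified;
\item[(iv)] finding a line that meets as many of the given segments, or points, as possible.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), give the target weight $1$ and the other objects weight $-1$. A point of depth $1$ is exactly an uncovered point of the target. For (ii), put a disk of the given radius around each point. For (iii), we may assume that the line is not vertical. For each of the two choices of the red side, the lines that classify a given point correctly form an open halfplane in the dual plane. For (iv), the nonvertical lines that meet a segment form a double wedge in the dual plane, and vertical lines are handled by sorting.
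\end{proof}

\section{Solving the minimum-area triangle problem}
\label{sec:area}

Let the points be $(x_i,y_i)$. We may assume that they are distinct, and that $n\ge b^2$, since otherwise brute force takes $w^{O(1)}$ time. An integer shear preserves areas and makes the $x_i$ distinct. Put
\[
 s_{ij}=\frac{y_j-y_i}{x_j-x_i},\qquad \omega_{ij}=x_iy_j-x_jy_i .
\]
Twice the area of the triangle $ijk$ is
\begin{equation}\label{eq:area}
 A(i,j,k)=|\omega_{ij}+\omega_{jk}+\omega_{ki}|=|x_j-x_i|\,|x_k-x_i|\,|s_{ij}-s_{ik}| .
\end{equation}
Let $\ell_i$ be the dual line $Y=x_iX-y_i$. We first apply Theorem~\ref{th:depth} to these lines, each taken as a region of weight $1$. If three points are collinear, this finds such a triple with probability at least $2/3$. If it finds none, we continue as below. In the analysis we may thus assume that the minimum $A^*$ of~\eqref{eq:area} is positive.

\paragraph{Reducing to tiles.}
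By~\eqref{eq:area}, $A(i,j,k)$ is $|x_j-x_i|$ times the vertical distance from $\ell_i\cap\ell_j$ to $\ell_k$. So, as observed in~\cite{CGL85,EOS86}, for an optimal triple no line passes strictly between this vertex and $\ell_k$.

Consider a vertical line slightly to the right of the vertex, before the abscissa of any later vertex. On it, $\ell_i$ and $\ell_j$ are consecutive. The next line on the side of $\ell_k$ is at the same vertical distance from the vertex as $\ell_k$, so we may assume that it is $\ell_k$. Let $p$ be a point of this vertical line between $\ell_i$ and $\ell_j$.

Apply Lemma~\ref{lem:cut} to the dual lines and to $p$, with $g=b$ and the true vertical direction. With probability at least $1-3r/n=1-O(1/b)$, none of the three lines is sampled. In that case the vertical segment through $p$ that spans them meets no sampled line and no wall, so all three are in the conflict list of the trapezoid of $p$. We form a tile from the points of each conflict list of size between $3$ and $b$. With probability at least $9/10-O(1/b)$, one of these tiles contains an optimal triple.

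\paragraph{Handling a single tile.}
Put $u_i=v_i=(x_i,y_i)$, and let the auxiliary bits mark the unused slots. For a point $i$ of the tile and an integer $e$, define the class
\[
 C(i,e)=\bigl\{j:\ 2^e\le|x_j-x_i|<2^{e+2}\bigr\}.
\]
Each $j\ne i$ lies in exactly two classes of $i$. Order each class by the slopes $s_{ij}$. Call $(i,j,k)$ a \emph{candidate} if $j$ and $k$ lie in a common class of $i$ and are at most $15$ places apart in it. There are $O(b^2)$ candidates.

We claim that an optimal triple contained in the tile is a candidate. Let $j$ be its middle point in the order of $x$-coordinates, and let $i$ be the one of the other two whose $x$-coordinate is farther from $x_j$. Then $|x_j-x_i|\le|x_k-x_i|\le2|x_j-x_i|$, so $j$ and $k$ both lie in $C(i,e)$ for $e=\lfloor\log_2|x_j-x_i|\rfloor$. By~\eqref{eq:area}, $|s_{ij}-s_{ik}|\le A^*/4^e$. On the other hand, any two members of this class form with $i$ a triangle of doubled area at least $A^*$, so their slopes differ by more than $A^*/4^{e+2}$. Hence $j$ and $k$ are fewer than $16$ places apart, as claimed.

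The tile program first finds the classes, by binary search on the signs of the polynomials $(x_j-x_i)^2-4^e$. For each $i$, it then sorts the at most $2b$ class memberships by class and by slope. A slope is a single term,
\[
 s_{ij}=\frac{(y_j-y_i)(x_j-x_i)}{\sqrt{(x_j-x_i)^4}} .
\]
Next it lists the candidates and asks for the sign of $\omega_{ij}+\omega_{jk}+\omega_{ki}$ for each of them. Once these signs are known, comparing the areas of two candidates is a comparison with six terms. A tournament of $O(\log b)$ rounds selects the smallest candidate.

\paragraph{The overall procedure.}
Run this program on the $O(r^2)=O(n^2/b^2)$ tiles, using Theorem~\ref{th:compare}. Discard any output that is not a triple of distinct points, compute the other areas exactly, and return the smallest triangle (or an arbitrary one, if none is left). The success probability is at least $9/10-O(1/b)-1/w\ge2/3$, and the running time is bounded as in Section~\ref{sec:depth}. This is our second main result.

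\begin{theorem}\label{th:area}
For every fixed $\eps>0$, a randomized algorithm finds a minimum-area triangle among $n$ points with short integer coordinates, with probability at least $2/3$, in $O(n^2/w^{1-\eps})+w^{O(1)}$ time.
\end{theorem}

\section{Discussion and open problems}
\label{sec:discussion}

On the word RAM, neither the minimum-area triangle nor the depth problem requires a constant amount of work per vertex of the underlying arrangement. Three questions remain.

First, can the same be shown for arbitrary real coordinates? Identity~\eqref{eq:window} needs the binary digits of the input, and we see no substitute for it.

Second, is there a deterministic or Las Vegas algorithm? When $w=\Theta(\log n)$, we can make an error in one tile unlikely, but we cannot afford to make errors unlikely in all the tiles at once. For this reason the method does not directly extend to counting, or to connectivity problems such as motion planning.

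Finally, our circuits spend at least one gate on every vertex, so they cannot save more than a factor of $w$. A polynomial saving for either problem would need a different approach.

\end{document}
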